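\documentclass[acmlarge]{acmart}
\setcopyright{none}
\usepackage{amsmath,mathpartir,stmaryrd,enumitem}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Th}{\ensuremath{\mathsf{MLTT}^{\square}}}
\newcommand{\Nat}{\op{Nat}}
\newcommand{\Id}{\op{Id}}
\newcommand{\El}{\op{El}}
\newcommand{\U}{\op{U}}
\newcommand{\Con}{\op{Con}}
\newcommand{\run}{\op{run}}
\newcommand{\rec}{\op{rec}}
\newcommand{\inst}{\op{inst}}
\newcommand{\fst}{\op{fst}}
\newcommand{\snd}{\op{snd}}
\newcommand{\ze}{\op{zero}}
\newcommand{\su}{\op{succ}}
\newcommand{\refl}{\op{refl}}
\newcommand{\name}{\op{name}}
\newcommand{\q}[1]{\op{q}_{#1}}
\newcommand{\qq}[1]{\op{q}_{\op{#1}}}
\newcommand{\bx}[2]{\square(#1\vdash #2)}
\newcommand{\quo}[1]{\ulcorner #1\urcorner}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\type}{\ \op{type}}
\newcommand{\binder}{\ \op{binder}}
\newcommand{\SN}{\mathbf{SN}}
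\newcommand{\sId}{\mathbf{Id}}
\newcommand{\sCon}{\mathbf{Con}}
\newcommand{\All}{\mathbf{All}}
\newcommand{\Code}{\mathbf{Code}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\reds}{\rightsquigarrow^{*}}
\newcommand{\sep}{\;|\;}

\begin{document}

\title{Dependent Modal Type Theory without Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a dependent type theory with universes in which every term, including every
  meta-program, can be quoted, analyzed by induction and run. The theory is strongly
  normalizing and consistent, and its conversion is decidable. Allowing code types in
  the universes that analysis exposes makes it inconsistent.
\end{abstract}

\maketitle

\section{Introduction}

In the reading of the modal logic $S4$ due to Davies and Pfenning~\cite{dp}, an element
of $\square A$ is a piece of code of type $A$. The axioms
\[
  K:\square(A\to B)\to\square A\to\square B \qquad
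  T:\square A\to A \qquad
  4:\square A\to\square\square A
\]
compose code, run it, and quote it once more. Contextual types~\cite{npp} extend this
reading to open code. A tactic in a proof assistant needs two further things: dependent
types, in which to state its goal, and \emph{intensional analysis}, that is, recursion
over the syntax of that goal. There are two main modal accounts of analysis.
\begin{enumerate}
\item Moebius~\cite{moebius} is a polymorphic language in which programs can match on
  code that is itself a meta-program. It preserves types. As Hu and
  Pientka~\cite{layered} point out, it has neither a coverage guarantee nor a
  normalization theorem.
\item Layered modal type theory~\cite{layered} obtains both by drawing code from a lower
  layer that has no modality. DeLaM~\cite{delam} carries this design to Martin-L\"of type
  theory, with recursion on the code of types and terms, weak normalization and decidable
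  conversion. The price is that meta-programs are not code. A tactic cannot generate a
  tactic or examine a goal that mentions one, and Axiom $4$ cannot be stated. Further
  layers would move this boundary without removing it.
\end{enumerate}

The layers avoid a real circularity. Without them, code of type $\Nat$ can have a subterm
of type $\square\Nat\to\Nat$, or a subterm that lives in the hundredth universe. Analysis
hands such subterms to the program, which may run them. The meaning of $\square\Nat$ thus
seems to depend on its own function space and on all universes, although $\square\Nat$
should belong to the first universe. We show that the circle can be broken.

\begin{theorem}[Main]\label{thm:main}
  There is an extension \Th{} of Martin-L\"of type theory ($\Pi$, $\Sigma$, natural
  numbers, identity types and an infinite hierarchy of universes) by a single contextual
  modality, with the following properties.
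  \begin{enumerate}
  \item Every well-typed term of \Th{} has a well-typed quotation. Distinct terms have
    distinct quotations, and running the quotation of a term reduces to that term.
  \item The axioms $K$, $T$ and $4$ hold at all types, and every universe is closed under
    the modality.
  \item Code has a covering induction principle with arbitrary dependent motives. It
    reaches every node of every term, including types in universes and meta-programs, and
    presents subterms as typed code that can be run and recombined.
  \item Reduction is confluent, preserves types and is strongly normalizing on well-typed
    terms. Conversion of well-typed terms and of well-formed types is decidable, and the
    theory is consistent.
  \end{enumerate}
\end{theorem}

To our knowledge, no normalizing dependent type theory was known that can quote, analyze
and run all of its own terms. The construction rests on two ideas.
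\begin{enumerate}
\item The branches of the recursor are parametric in types and in universe levels, and a
  level variable denotes an \emph{abstract} universe. Such a universe is closed under the
  usual type formers, but need not be closed under $\square$. We can then interpret
  $\square$ \emph{before} the universe hierarchy, by quantifying over all reducibility
  candidates and all abstract universes. The actual universes are built afterwards.
\item Parametric branches are terms too, so the recursor needs a branch for parametric
  abstraction. That branch abstracts over something larger again. We end this regress
  with \emph{family variables}, which stand for a quantifier together with its body.
  They are sound because the meaning of a quantified type depends only on the set of its
  instances.
\end{enumerate}
The restriction in the first idea cannot be dropped. In Sec.~\ref{sec:limit} we let level
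variables admit code types, change nothing else, and derive a contradiction.

Several ingredients come from earlier work. Indexing syntax by the types of the host,
with the evaluator occurring in the indices, is McBride's technique~\cite{mcbride}.
Devriese and Piessens~\cite{dp13} study typed meta-programming over embedded dependent
syntax. In both works the represented language is smaller than its host. Brown and
Palsberg~\cite{bp} give a typed self-representation and self-interpreter for
$F_\omega$. They too need a device for representing type abstraction at all kinds, but
they have no dependent types or universes. P\'edrot~\cite{pedrot} adds quotation to
Martin-L\"of type theory in order to validate Church's thesis. His codes are numbers and
are not typed. Two of our operators compute only on closed code, the restriction by which
Kavvos~\cite{kavvos} obtains confluence. Our model combines Girard's
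candidates~\cite{girard} with inductively defined universes in the style of
Allen~\cite{allen}.

\Th{} is not a literal extension of DeLaM. Terms carry no annotations, so the type of an
intermediate subterm is a parameter of a branch and cannot be inspected. Code is built
from constructors, with explicit weakening and without a primitive substitution.
Conversion has no $\eta$ rules, and the quantifier over types is impredicative.

\section{Unlayered Dependent Formulation}\label{sec:syntax}

In this section, we define \Th{}, give examples, and prove the syntactic parts of
Theorem~\ref{thm:main}. There is one typing judgment for terms, and it has no layer index.

\subsection{Syntax and Typing Judgments}

The syntax is as follows, where $Q$ is $\op{pi}$ or $\op{sigma}$ and $i$ is a natural
number.
\begin{align*}
  t,a,b &:= x \sep \lambda x.t \sep \Lambda t \sep Q(a,x.b) \sep o(t_1,\dots,t_n)
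  \tag{Terms}\\
  A,B &:= \Nat \sep \Id(a,b) \sep \Pi x{:}A.B \sep \Sigma x{:}A.B \sep \U_\ell
        \sep \El_A(t) \tag{Types}\\
      &\quad\ \sep \bx{\gamma:A}{B} \sep \Con(\gamma:A\vdash B) \sep \forall\kappa.A
        \sep X(\vec t\,) \sep \varphi(\iota,t)\\
  \ell &:= i \sep \xi \tag{Levels}\\
  \Xi &:= \cdot \sep \Xi,X:(\Delta) \sep \Xi,\xi:\op{lev} \sep \Xi,\varphi:\op{fam}(A)
  \tag{Telescopes}\\
  \kappa &:= \Xi \sep \iota:\varphi \tag{Binders}
\end{align*}
Contexts $\Gamma,\Delta$ are lists of declarations $x:A$. A \emph{static context} $\Theta$
is a list of binders. Each operator $o$ has a fixed arity, and is of one of two kinds.
\begin{itemize}
\item The \emph{transparent} operators are $\op{app}$, $\op{pair}$, $\fst$, $\snd$, $\ze$,
  $\su$, $\op{natrec}$, $\refl$, $\op{J}$, $\op{nat}$ and $\op{id}$.
\item The \emph{opaque} operators are $\inst$, $\op{univ}$, $\op{lift}$, $\op{code}$,
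  $\run$, $\op{val}$, $\op{num}$, $\op{quote}$, $\op{eq}$, $\rec$, the constructors of
  Sec.~\ref{sec:code}, and a nullary $\name_o$ for each opaque $o$.
\end{itemize}
Analysis will reveal the typing rule of a transparent operator, but only the name of an
opaque one. We write $f\,a$ and $\pr{a,b}$ for $\op{app}$ and $\op{pair}$. When
$a:\U_\ell$, we write $\El\,a$ for $\El_{\U_\ell}(a)$.

The type $\bx{\gamma:A}{B}$ classifies code of type $B$ with an environment $\gamma:A$. A
context of several variables is packed into $A$ by $\Sigma$ types. The type
$\Con(\gamma:A\vdash B)$ classifies names of opaque operators.

The \emph{static variables} $X,\xi,\varphi,\iota$ occur only in types. The term
$\Lambda t$ marks an abstraction over them, and $\inst(t)$ marks an instantiation. A
variable $X:(\Delta)$ is a type depending on $\Delta$, and we write $X$ for $X()$. A
\emph{family variable} $\varphi:\op{fam}(A)$ is a nonempty collection of types depending
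on an element of $A$. An \emph{index} $\iota:\varphi$ selects one of them, and
$\varphi(\iota,t)$ is the selected type at $t$. \emph{Telescopes are closed}: a declaration
may mention only the earlier declarations of the same telescope. In particular, no binder
has a free term variable.

The rules define five judgments simultaneously. All contexts are assumed well formed.

\paragraph{Binders, $\Theta\vdash\kappa\binder$.}
A telescope is well formed if each of its $\Delta$ and $A$ is well formed under the
preceding declarations. The binder $\iota:\varphi$ is well formed if $\Theta$ declares
$\varphi$.

\paragraph{Types, $\Theta;\Gamma\vdash A\type$.}
$\Nat$ is a type, and so is $\U_\ell$ if $\ell$ is a number or is declared in $\Theta$.
$\Id(a,b)$ is a type if $a$ and $b$ have a common type. $\El_A(t)$ is a type if $A$ is a
type and $t:A$. The formers $\Pi$, $\Sigma$, $\square$ and $\Con$ require that $A$ be a
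type and that $B$ be a type under the bound variable. $\forall\kappa.A$ requires that
$\kappa$ be a binder and $A$ a type in $\Theta,\kappa$. Finally, $X(\vec t\,)$ requires
$X:(\Delta)$ and $\vec t:\Delta$, while $\varphi(\iota,t)$ requires
$\varphi:\op{fam}(A)$, $\iota:\varphi$ and $t:A$.

\paragraph{Instances, $\Theta;\Gamma\vdash e:\kappa$.}
An instance of $\iota:\varphi$ is an index of $\varphi$ declared in $\Theta$. An instance
$e$ of a well-formed telescope assigns, from left to right,
\begin{itemize}
\item to $X:(\Delta)$ an expression $(\vec x).B$ with
  $\Theta;\Gamma,\Delta[e]\vdash B\type$, where $\vec x$ are the variables of $\Delta$;
\item to $\xi$ a level;
\item to $\varphi:\op{fam}(A)$ an expression $[\kappa'](\gamma).B$ with
  $\Theta\vdash\kappa'\binder$ and $\Theta,\kappa';\Gamma,\gamma:A[e]\vdash B\type$.
\end{itemize}
The substitution $[e]$ replaces $X(\vec t\,)$ by $B[\vec t/\vec x]$, and replaces levels and
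indices by their instances. For $\varphi\mapsto[\kappa'](\gamma).B$, it replaces each
declaration $\iota:\varphi$ by a fresh copy $\kappa'_\iota$ of $\kappa'$. It replaces
$\varphi(\iota,t)$ by $B[t/\gamma]$, with $\kappa'$ renamed to $\kappa'_\iota$. If $\iota$
is used as an instance, it becomes the identity instance made of the variables of
$\kappa'_\iota$. For example, $\forall\iota{:}\varphi.\varphi(\iota,\gamma)$ becomes
$\forall\kappa'.B$. Here $\kappa'$ is any binder, and it may itself declare families.

\paragraph{Terms, $\Theta;\Gamma\vdash t:A$.}
In the following rules, $\equiv$ is the conversion of Sec.~\ref{sec:red}.
\begin{mathpar}
  \inferrule{x:A\in\Gamma}{\Theta;\Gamma\vdash x:A}

  \inferrule{\Theta;\Gamma\vdash A\type \\ \Theta;\Gamma,x:A\vdash t:B}
  {\Theta;\Gamma\vdash\lambda x.t:\Pi x{:}A.B}

  \inferrule{\Theta\vdash\kappa\binder \\ \Theta,\kappa;\Gamma\vdash t:A}
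  {\Theta;\Gamma\vdash\Lambda t:\forall\kappa.A}

  \inferrule{\Theta;\Gamma\vdash a:\U_\ell \\ \Theta;\Gamma,x:\El\,a\vdash b:\U_\ell}
  {\Theta;\Gamma\vdash Q(a,x.b):\U_\ell}

  \inferrule{\Theta;\Gamma\vdash o:(\vec x:\vec A)\Rightarrow B \\
    \Theta;\Gamma\vdash t_k:A_k[\vec t/\vec x]\ \text{for all }k}
  {\Theta;\Gamma\vdash o(\vec t\,):B[\vec t/\vec x]}

  \inferrule*[right=Conv]{\Theta;\Gamma\vdash t:A \\ A\equiv B \\
    \Theta;\Gamma\vdash B\type}{\Theta;\Gamma\vdash t:B}

  \inferrule*[right=Pick]{\Theta\vdash\kappa\binder \\ \Theta;\Gamma\vdash A\type \\
    \Theta,\kappa;\Gamma\vdash t:A}{\Theta;\Gamma\vdash t:A}
\end{mathpar}
The rule \textsc{Pick} says that binders are nonempty.

\paragraph{Signatures, $\Theta;\Gamma\vdash o:(\vec x:\vec A)\Rightarrow B$.}
Most operators have a \emph{scheme}, which is a signature over a telescope $\Xi_o$. Their
signatures are the results of substituting instances $e:\Xi_o$ in the scheme. In the
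tables, $\Xi_o$ consists of those listed declarations that the scheme needs. For the
transparent operators we use $X:()$, $Y:(x:X)$, $N:(n:\Nat)$,
$M:(x:X,y:X,p:\Id(x,y))$ and $\xi:\op{lev}$.
\begin{align*}
  \op{app}&:(f:\Pi x{:}X.Y(x),\ a:X)\Rightarrow Y(a) &
  \op{pair}&:(a:X,\ b:Y(a))\Rightarrow\Sigma x{:}X.Y(x)\\
  \fst&:(p:\Sigma x{:}X.Y(x))\Rightarrow X &
  \snd&:(p:\Sigma x{:}X.Y(x))\Rightarrow Y(\fst\,p)\\
  \ze&:()\Rightarrow\Nat & \su&:(n:\Nat)\Rightarrow\Nat\\
  \op{nat}&:()\Rightarrow\U_\xi &
  \op{id}&:(a:\U_\xi,\ x:\El\,a,\ y:\El\,a)\Rightarrow\U_\xi
\end{align*}
\begin{align*}
  \op{natrec}&:(z:N(\ze),\ f:\Pi n{:}\Nat.N(n)\to N(\su\,n),\ n:\Nat)\Rightarrow N(n)\\
  \refl&:(a:X)\Rightarrow\Id(a,a)\\
  \op{J}&:(a:X,\ b:X,\ p:\Id(a,b),\ d:M(a,a,\refl\,a))\Rightarrow M(a,b,p)
\end{align*}
For the opaque operators we use $G:()$, $T:(\gamma:G)$, $H:()$ and $Z:()$. We abbreviate
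$\bx{\gamma:G}{T(\gamma)}$ to $\square(G,T)$, and likewise for $\Con$. The first three
operators have one scheme for each \emph{number} $i$, and none for level variables.
\begin{gather*}
  \op{univ}:()\Rightarrow\U_{i+1} \qquad
  \op{lift}:(a:\U_i)\Rightarrow\U_{i+1} \qquad
  \op{code}:(g:\U_i,\ f:\El\,g\to\U_i)\Rightarrow\U_i\\
  \run:(c:\square(G,T),\ \gamma:G)\Rightarrow T(\gamma) \qquad
  \op{val}:(k:\Con(G,T),\ \gamma:G)\Rightarrow T(\gamma)\\
  \op{num}:(k:\Con(G,T))\Rightarrow\Nat \qquad
  \op{quote}:(c:\square(G,T))\Rightarrow\bx{\delta:H}{\square(G,T)}\\
  \op{eq}:(c:\square(G,T),\ c':\square(G,T),\ k:\Id(c,c')\to Z,\ d:Z)\Rightarrow Z
\end{gather*}
The signatures of $\inst$ and of names are given by rules.
\begin{mathpar}
  \inferrule{\Theta;\Gamma\vdash\forall\kappa.A\type \\ \Theta;\Gamma\vdash e:\kappa}
  {\Theta;\Gamma\vdash\inst:(x:\forall\kappa.A)\Rightarrow A[e]}

  \inferrule{\Theta;\Gamma\vdash C\type \\
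    \Theta;\Gamma,\gamma:C\vdash o:(\vec x:\vec A)\Rightarrow B}
  {\Theta;\Gamma\vdash\name_o:()\Rightarrow\Con(\gamma:C\vdash\Pi\vec x{:}\vec A.B)}
\end{mathpar}

\subsection{Code and Its Recursor}\label{sec:code}

There are eighteen \emph{constructors} of code. Seven are listed below, where $\q{Q}$
stands for two. We use $G:()$, $T:(\gamma:G)$, $X:(\gamma:G)$, $Y:(z:G.X)$,
$\xi:\op{lev}$ and $\varphi:\op{fam}(G)$, with $G.X:=\Sigma\gamma{:}G.X(\gamma)$.
\begin{align*}
  \qq{var}&:()\Rightarrow\bx{z:G.X}{X(\fst\,z)}\\
  \qq{wk}&:(u:\square(G,T))\Rightarrow\bx{z:G.X}{T(\fst\,z)}\\
  \qq{lam}&:(u:\bx{z:G.X}{Y(z)})\Rightarrow
    \bx{\gamma:G}{\Pi x{:}X(\gamma).Y(\pr{\gamma,x})}\\
  \q{Q}&:(u:\bx{\gamma:G}{\U_\xi},\
    v:\bx{z:\Sigma\gamma{:}G.\El\,\run(u,\gamma)}{\U_\xi})
    \Rightarrow\bx{\gamma:G}{\U_\xi}\\
  \qq{gen}&:(u:\forall\iota{:}\varphi.\bx{\gamma:G}{\varphi(\iota,\gamma)})\Rightarrow
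    \bx{\gamma:G}{\forall\iota{:}\varphi.\varphi(\iota,\gamma)}\\
  \qq{con}&:(k:\Con(G,T))\Rightarrow\square(G,T)
\end{align*}
The other eleven come from the transparent operators. Let $o$ have the scheme
$(\vec x:\vec A)\Rightarrow B$ over $\Xi_o$. Let $(-)^+$ give every type variable of
$\Xi_o$ an extra first argument $\gamma:G$, and replace each $x_j$ by $\run(u_j,\gamma)$.
The scheme of $\q{o}$, over the telescope $G:(),\Xi_o^+$, is
\[
  \q{o}:(u_1:\bx{\gamma:G}{A_1^+},\ \dots,\ u_n:\bx{\gamma:G}{A_n^+})
  \Rightarrow\bx{\gamma:G}{B^+}.
\]
For instance, $\qq{app}$ takes $u_1:\bx{\gamma:G}{\Pi x{:}X(\gamma).Y(\gamma,x)}$ and
$u_2:\bx{\gamma:G}{X(\gamma)}$, and returns
$\bx{\gamma:G}{Y(\gamma,\run(u_2,\gamma))}$.

A \emph{motive} in $\Theta;\Gamma$ is any type $P$ in the contexts
$\Theta,(G:(),T:(\gamma:G));\ \Gamma,c:\square(G,T)$. For a code type
$C=\bx{\gamma:A}{B}$, let $P_C(t)$ be $P$ with $A$ for $G$, $(\gamma).B$ for $T$, and $t$
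for $c$. A constructor $q$ with the scheme $(\vec u:\vec C)\Rightarrow C$ over $\Xi_q$ has
the \emph{branch type}
\[
  \op{Br}_q(P):=\forall\Xi_q.\ \Pi\vec u{:}\vec C.\ I_1\to\dots\to I_n\to P_C(q(\vec u)).
\]
The induction hypothesis $I_k$ is $P_{C_k}(u_k)$, with two exceptions. For $\qq{con}$ it
is omitted. For $\qq{gen}$ it is
$\forall\iota{:}\varphi.P_{\bx{\gamma:G}{\varphi(\iota,\gamma)}}(\inst\,u)$. For every
motive $P$ and every well-formed code type $C$, the recursor has the following signature,
with one branch $b_q$ for each constructor.
\[
  \rec:\bigl((b_q:\op{Br}_q(P))_q,\ c:C\bigr)\Rightarrow P_C(c)
\]

\subsection{Quotation, Reduction and Equivalence}\label{sec:red}

The \emph{quotation} of a term whose free variables are among $\vec x$ is defined as
follows. We omit the subscript when it does not change.
\begin{gather*}
  \quo{x}_{\vec x,x}:=\qq{var} \qquad
  \quo{y}_{\vec x,x}:=\qq{wk}(\quo{y}_{\vec x})\ \ (y\ne x) \qquad
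  \quo{\lambda x.t}_{\vec x}:=\qq{lam}(\quo{t}_{\vec x,x})\\
  \quo{\Lambda t}:=\qq{gen}(\Lambda\quo{t}) \qquad
  \quo{Q(a,x.b)}_{\vec x}:=\q{Q}(\quo{a}_{\vec x},\quo{b}_{\vec x,x})\\
  \quo{o(\vec t\,)}:=
  \begin{cases}
    \q{o}(\quo{t_1},\dots,\quo{t_n}) & \text{if $o$ is transparent,}\\
    \qq{app}(\cdots\qq{app}(\qq{con}(\name_o),\quo{t_1})\cdots,\quo{t_n})
    & \text{if $o$ is opaque.}
  \end{cases}
\end{gather*}
Quotations are \emph{ground}, meaning that they belong to the grammar
$m:=\qq{con}(\name_o)\sep\qq{gen}(\Lambda m)\sep q(\vec m)$, where $q$ ranges over the
other constructors. Ground terms are closed.

Fix a computable injective numbering $\#o$ of the opaque operators. The reduction rules
for terms are:
\begin{gather*}
  (\lambda x.t)\,a\red t[a/x] \qquad \fst\pr{a,b}\red a \qquad \snd\pr{a,b}\red b \qquad
  \inst(\Lambda t)\red t \qquad \op{J}(a,b,\refl\,c,d)\red d\\
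  \op{natrec}(z,f,\ze)\red z \qquad
  \op{natrec}(z,f,\su\,n)\red f\;n\;\op{natrec}(z,f,n)\\
  \run(\qq{var},r)\red\snd\,r \qquad \run(\qq{wk}(u),r)\red\run(u,\fst\,r) \qquad
  \run(\qq{con}(k),r)\red\op{val}(k,r)\\
  \run(\qq{lam}(u),r)\red\lambda x.\run(u,\pr{r,x}) \qquad
  \run(\qq{gen}(u),r)\red\Lambda\,\run(\inst\,u,r)\\
  \run(\q{Q}(u,v),r)\red Q(\run(u,r),x.\run(v,\pr{r,x})) \qquad
  \run(\q{o}(\vec u),r)\red o(\run(u_1,r),\dots,\run(u_n,r))\\
  \op{val}(\name_o,r)\red\lambda\vec x.o(\vec x) \qquad
  \op{num}(\name_o)\red\su^{\#o}(\ze) \qquad \op{quote}(m)\red\quo{m}\\
  \op{eq}(m,m,k,d)\red k\,(\refl\,m) \qquad \op{eq}(m,m',k,d)\red d\ \ (m\ne m') \qquad
  \rec(\vec b,q(\vec u))\red\inst(b_q)\;\vec u\;\vec h
\end{gather*}
Here $m$ and $m'$ are ground. In the last rule $h_k:=\rec(\vec b,u_k)$, except that
$\vec h$ is empty for $\qq{con}$ and is $\Lambda\,\rec(\vec b,\inst\,u)$ for $\qq{gen}$.
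Elements of universes are decoded by the rules:
\begin{gather*}
  \El_{\U_\ell}(\op{nat})\red\Nat \qquad
  \El_{\U_\ell}(\op{id}(a,x,y))\red\Id(x,y)\\
  \El_{\U_\ell}(\op{pi}(a,x.b))\red\Pi x{:}\El_{\U_\ell}(a).\El_{\U_\ell}(b) \qquad
  \El_{\U_\ell}(\op{sigma}(a,x.b))\red\Sigma x{:}\El_{\U_\ell}(a).\El_{\U_\ell}(b)\\
  \El_{\U_{i+1}}(\op{univ})\red\U_i \qquad
  \El_{\U_{i+1}}(\op{lift}\,a)\red\El_{\U_i}(a) \qquad
  \El_{\U_i}(\op{code}(g,f))\red\bx{\gamma:\El_{\U_i}(g)}{\El_{\U_i}(f\,\gamma)}
\end{gather*}
Reduction may take place anywhere in a term or type, except inside a binder $\kappa$.
Conversion $\equiv$ is the equivalence relation that it generates. Both are preserved by
term substitution.

The \emph{eliminators} are $\op{app}$, $\fst$, $\snd$, $\op{natrec}$, $\op{J}$, $\inst$,
$\run$, $\op{val}$, $\op{num}$, $\op{quote}$, $\op{eq}$ and $\rec$. Following Girard, we
call a term \emph{neutral} if it is a variable or has an eliminator at its root. Every
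other term is an \emph{introduction form}.

\subsection{Programming in Unlayered Formulation}\label{sec:ex}

Let $\mathbf 1:=\Id(\ze,\ze)$, $\op{tt}:=\refl\,\ze$ and
$\square A:=\bx{\gamma:\mathbf 1}{A}$. The axioms of $S4$ are
\[
  K:=\lambda f\,a.\qq{app}(f,a) \qquad T:=\lambda c.\run(c,\op{tt}) \qquad
  4:=\lambda c.\op{quote}(c).
\]
The operator $\op{code}$ makes each $\U_i$ closed under $\square$. This gives part (2) of
Theorem~\ref{thm:main}. In particular, $\square\Nat$ has a code in $\U_0$, although it
contains the quotations of all closed terms of type $\Nat$.

The recursor sees the whole syntax tree. With the motive $\Nat$, we can compute an
injective numbering of ground code by pairing the number of each constructor with the
recursive results. The branch for $\qq{con}$ uses $\op{num}(k)$. The branch for $\qq{gen}$
turns its hypothesis $h:\forall\iota{:}\varphi.\Nat$ into $\inst(h):\Nat$ by
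\textsc{Pick}. The resulting program can be applied to its own quotation.

As an example of a tactic, we prove goals of the form $\Pi\vec x.\,\Id(a,a)$. Let
$\op{Maybe}\,A:=\forall Z{:}().(A\to Z)\to Z\to Z$, with the evident $\op{some}$ and
$\op{none}$. We use the motive
\[
  P:=\op{Maybe}\ \bx{\gamma:G}{\El_{T(\gamma)}(\run(c,\gamma))}.
\]
This motive is the reason why $\El_A$ is allowed for every type $A$. All branches return
$\op{none}$, except for two:
\begin{align*}
  b_{\qq{pi}}&:=\Lambda\,\lambda u\,v\,h_1\,h_2.\
    \inst(h_2)\ (\lambda w.\op{some}(\qq{lam}(w)))\ \op{none}\\
  b_{\qq{id}}&:=\Lambda\,\lambda u_1u_2u_3\,h_1h_2h_3.\
    \op{eq}\bigl(u_2,\,u_3,\ \lambda p.\op{some}(\op{J}(u_2,u_3,p,\qq{refl}(u_2))),\
    \op{none}\bigr)
\end{align*}
In the first branch, the goal $\El\,\run(\qq{pi}(u,v),\gamma)$ reduces to
$\Pi x{:}\El\,\run(u,\gamma).\El\,\run(v,\pr{\gamma,x})$, which is what $\qq{lam}$
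delivers. In the second, $\op{J}$ has the motive
$\bx{\gamma:G}{\Id(\run(x,\gamma),\run(y,\gamma))}$. For every $i$ we obtain
\[
  \lambda c.\rec(\vec b,c):\Pi c{:}\square\U_i.\
  \op{Maybe}\ \bx{\gamma:\mathbf 1}{\El\,\run(c,\gamma)}.
\]
The goal may quantify over code types, and it may mention this very tactic.

\subsection{Syntactic Properties}

A type is \emph{rigid} if its head is $\Nat$, $\Id$, $\Pi$, $\Sigma$, $\U$, $\square$,
$\Con$ or $\forall$.

\begin{lemma}[Confluence and injectivity]\label{lem:cr}
  Reduction is confluent. Convertible rigid types have the same head, with the same level
  or binder, and convertible components. The same holds for introduction forms.
\end{lemma}
\begin{proof}
  Regard each telescope, which is closed, as part of the symbol $\forall$. The rules then
  form a left-linear combinatory reduction system, with one rule for each choice of ground
  terms. Every left-hand side is an eliminator or $\El$, applied to patterns that contain
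  neither. Distinct rules have incompatible patterns. So the system is orthogonal, and
  orthogonal combinatory reduction systems are confluent~\cite{crs}. The other claims
  follow because rigid types and introduction forms are never redexes.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
  All judgments are preserved by weakening and by substitution of well-typed terms.
  If $\Theta;\Gamma\vdash e:\kappa$ and
  $\Theta,\kappa,\Theta';\Gamma,\Gamma'\vdash\mathcal J$, then
  $\Theta,\Theta'[e];\Gamma,\Gamma'[e]\vdash\mathcal J[e]$.
\end{lemma}
\begin{proof}
  We prove the three claims in order, each by induction on derivations. Static
  substitution leaves terms and nested telescopes unchanged, and it preserves conversion.
  By induction on $A$ it satisfies $A[e'][e]=A[e][e'[e]]$. Hence it sends instances of a
  scheme to instances of that scheme, and $\op{Br}_q(P)$ to $\op{Br}_q(P[e])$. The
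  formation of $X(\vec t\,)$ becomes a term substitution in the component of $e$ for $X$.
  The formation of $\varphi(\iota,t)$ is similar, after renaming $\kappa'$ to the copy
  $\kappa'_\iota$ in $\Theta'[e]$. An index used as an instance becomes an identity
  instance, which is well formed.
\end{proof}

\begin{lemma}[Validity and inversion]\label{lem:inv}
  If $\Theta;\Gamma\vdash t:A$, then $A$ is a type. Moreover, in some extension of
  $\Theta$, the rule for the head of $t$ derives $t:B$ for some type $B\equiv A$.
\end{lemma}
\begin{proof}
  All schemes are well formed by inspection; for $\q{o}$ we apply Lemma~\ref{lem:subst} to
  the scheme of $o$. So all branch types and all signatures are well formed, and the first
  claim follows by induction. For the second, remove the final uses of \textsc{Conv} and
  \textsc{Pick}.
\end{proof}

To type quotations, we pack a context $\Delta$ on top of a base type $H$. We define a type
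$H_\Delta$, and a substitution $\pi_\Delta(r)$ that unpacks an element $r$ of it:
\[
  H_\cdot:=H \qquad H_{\Delta,x:A}:=\Sigma\gamma{:}H_\Delta.A[\pi_\Delta(\gamma)] \qquad
  \pi_\cdot(r):=\cdot \qquad \pi_{\Delta,x:A}(r):=\pi_\Delta(\fst\,r),\ \snd\,r/x.
\]
If $r:H_\Delta$, then $\pi_\Delta(r)$ is a well-typed substitution for $\Delta$. The next
theorem is part (1) of Theorem~\ref{thm:main}.

\begin{theorem}[Quotation]\label{thm:quote}
  Let the free variables of $t$ be among those of $\Delta$.
  \begin{enumerate}
  \item $\quo{t}_\Delta$ determines $t$, and
    $\run(\quo{t}_\Delta,r)\reds t[\pi_\Delta(r)]$ for every term $r$.
  \item If $\Theta;\Gamma,\Delta\vdash t:A$ and $\Theta;\Gamma\vdash H\type$, then
    $\Theta;\Gamma\vdash\quo{t}_\Delta:\bx{\gamma:H_\Delta}{A[\pi_\Delta(\gamma)]}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Both claims in (1) are by induction on $t$. For the first, a spine of $\qq{app}$ with
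  head $\qq{con}(\name_o)$ comes from an $o$ node exactly when its length is the arity of
  $o$. For the second, under a binder we use that $\pi_{\Delta,x}(\pr{r,x})$ reduces to
  $\pi_\Delta(r),x/x$. At an opaque operator we use
  $(\lambda\vec x.o(\vec x))\,\vec t\reds o(\vec t\,)$.

  For (2) we do induction on the typing derivation, and write $\pi$ for
  $\pi_\Delta(\gamma)$. The types in the conversions below are well formed by
  Lemmas~\ref{lem:subst} and~\ref{lem:inv}.
  \begin{itemize}[label=Case,leftmargin=3em]
  \item Variable. We use $\qq{var}$ once, and $\qq{wk}$ for each later variable of
    $\Delta$.
  \item $\lambda x.t:\Pi x{:}A.B$. By IH,
    $\quo{t}:\bx{z:H_{\Delta,x:A}}{B[\pi_{\Delta,x}(z)]}$. We apply $\qq{lam}$ and
    convert $B[\pi_{\Delta,x}(\pr{\gamma,x})]$ to $B[\pi]$.
  \item $Q(a,x.b)$. By (1), $\El\,a[\pi]\equiv\El\,\run(\quo{a},\gamma)$. So the two IHs
    supply the arguments of $\q{Q}$.
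  \item $\Lambda t:\forall\kappa.A$. By IH in $\Theta,\kappa$, we have
    $\Lambda\quo{t}:\forall\kappa.\bx{\gamma:H_\Delta}{A[\pi]}$. Since $\kappa$ has no free
    term variables, $\varphi\mapsto[\kappa](\gamma).A[\pi]$ is an instance. We apply
    $\qq{gen}$ at this instance.
  \item $o(\vec t\,)$ with $o$ transparent, at the instance $e$. We instantiate $\q{o}$ by
    sending $G$ to $H_\Delta$, keeping the levels of $e$, and replacing each component
    $(\vec y).B$ of $e$ by $(\gamma,\vec y).B[\pi]$. The argument and result types agree
    with the required ones, because $\run(\quo{t_j},\gamma)\equiv t_j[\pi]$.
  \item $o(\vec t\,)$ with $o$ opaque, at the signature $(\vec x:\vec A)\Rightarrow B$.
    Substituting $\pi$ gives a signature in $\Gamma,\gamma:H_\Delta$. Hence
    $\qq{con}(\name_o):\bx{\gamma:H_\Delta}{(\Pi\vec x{:}\vec A.B)[\pi]}$. We apply
    $\qq{app}$ once for each argument and convert as in the previous case.
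  \item \textsc{Conv} or \textsc{Pick}. We apply the same rule to the IH.\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}[Preservation]\label{thm:sr}
  If $\Theta;\Gamma\vdash t:A$ and $t\red t'$, then $\Theta;\Gamma\vdash t':A$.
\end{theorem}
\begin{proof}
  We do induction on the derivation. For a step inside an argument, we use the IH. The
  types that depend on this argument change only by conversion.

  For a step at the root, we invert the typing of the introduction forms in the redex.
  This may extend $\Theta$, and \textsc{Pick} removes the extension at the end.
  \begin{itemize}[label=Case,leftmargin=3em]
  \item $\op{app}$, $\fst$, $\snd$, $\op{natrec}$, $\inst$. These follow from injectivity
    and Lemma~\ref{lem:subst}, with static substitution for $\inst$.
  \item $\op{J}(a,b,\refl\,c,d)$. Injectivity of $\Id$ gives $a\equiv c\equiv b$. So the
    type of $d$ is convertible to the type of the redex.
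  \item $\run(q(\vec u),r)$. By injectivity of $\square$, we may assume that $\run$ is used
    at the result type of an instance of the scheme
    $(\vec u:\vec C)\Rightarrow\bx{\gamma:A}{B}$ of $q$. By substitution, it suffices that
    the contractum of $\run(q(\vec u),\gamma)$ has type $B$ in
    $\Xi_q;\vec u:\vec C,\gamma:A$. For the seven listed constructors this is immediate
    from their schemes. For $\q{o}$, it is the scheme of $o$ at the instance
    $X\mapsto(\vec y).X(\gamma,\vec y)$.
  \item $\rec(\vec b,q(\vec u))$. Again we may assume that $q(\vec u)$ is typed at an
    instance $e:\Xi_q$, and that $\rec$ is used at its result type. The recursor with the
    same motive gives $h_k:I_k[e]$. We instantiate $b_q$ by $e$.
  \item $\op{val}(\name_o,r)$. We substitute $r$ in the signature of $o$ that types
    $\name_o$.
  \item $\op{quote}(m)$. The term $m$ is closed, so Theorem~\ref{thm:quote} applies with
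    $\Delta$ empty.
  \item $\op{num}$ and $\op{eq}$. These are immediate, since $\refl\,m:\Id(m,m)$.\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}[Coverage]\label{thm:cover}
  If $\Theta;\cdot\vdash t:A$ and $t$ is normal, then $t$ is an introduction form. If $A$
  is a code type, then $t$ is ground.
\end{theorem}
\begin{proof}
  We do induction on $t$, for all $\Theta$. Every introduction form has a rigid type. By
  Lemmas~\ref{lem:cr} and~\ref{lem:inv}, the head of that type determines which forms are
  possible. Suppose that $t$ has an eliminator at its root. By IH, the arguments it
  eliminates are introduction forms of the expected kind, and they are ground if they are
  code. So $t$ is a redex, which is impossible. If $A$ is a code type, then $t$ is
  $q(\vec u)$. By IH each argument is ground, or is a name in the case of $\qq{con}$, or is
  $\Lambda m$ with $m$ ground in the case of $\qq{gen}$.
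\end{proof}

The recursor has a branch for every constructor, so Theorems~\ref{thm:sr}
and~\ref{thm:cover} give part (3) of Theorem~\ref{thm:main}.

\section{A Reducibility Model and Strong Normalization}\label{sec:model}

In this section, we prove the three theorems that remain for part (4).

\begin{theorem}[Strong normalization]\label{thm:sn}
  If $\Theta;\Gamma\vdash t:A$, then $t$ is strongly normalizing.
\end{theorem}
\begin{theorem}[Decidability]\label{thm:dec}
  Conversion is decidable between well-typed terms, and between well-formed types.
\end{theorem}
\begin{theorem}[Consistency]\label{thm:con}
  No closed term has type $\Id(\ze,\su\,\ze)$.
\end{theorem}

The order of the construction matters. We first define semantic types and abstract
universes, then the meaning of $\square$, and only then the meaning of $\U_i$.

\subsection{Semantic Types}

Let $\SN$ be the set of strongly normalizing terms, typed or not. A \emph{candidate} is a
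subset of $\SN$ that is closed under reduction and contains each neutral term whose
one-step reducts it all contains. Thus $\SN$ is a candidate, and every candidate contains
the variables.

\begin{lemma}[Expansion]\label{lem:exp}
  Let $o$ be an eliminator, $\vec t\in\SN$, and $C$ a candidate. Suppose that whenever
  $\vec t\reds\vec t'$ and $o(\vec t')$ is a redex, its contractum is in $C$. Then
  $o(\vec t\,)\in C$.
\end{lemma}
\begin{proof}
  Induction on the sum of the lengths of the longest reductions of the $t_k$.
\end{proof}

An element of a universe denotes a type, which may be a universe again. We therefore let a
\emph{semantic type} $S$ be a function from finite sequences of terms to candidates that
agrees on convertible sequences. We write $t\in S$ for membership in the value at the empty
sequence. The \emph{decoding} $S\cdot t$ is the semantic type $\vec a\mapsto S(t,\vec a)$.
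A candidate is regarded as the semantic type with value $\SN$ at all nonempty sequences.

A \emph{family} is a partial function from $n$-tuples of terms to semantic types. Its
domain must be closed under reduction, and it must agree on convertible tuples of the
domain. A unary family is \emph{over $S$} if its domain is the set of members of $S$. For
$F$ over $S$, and for a nonempty set $\mathcal S$ of semantic types, define
\begin{align*}
  \Pi(S,F)&:=\{f\mid f\,a\in F(a)\text{ for all }a\in S\}\\
  \Sigma(S,F)&:=\{p\mid\fst\,p\in S\text{ and }\snd\,p\in F(\fst\,p)\}\\
  \sCon(S,F)&:=\{k\mid\op{val}(k,r)\in F(r)\text{ for all }r\in S\}\\
  \All(\mathcal S)&:=\{t\mid\inst(t)\in R\text{ for all }R\in\mathcal S\}\\
  \sId(a,b)&:=\{p\in\SN\mid p\reds\refl\,c\text{ implies }a\equiv c\equiv b\}.
\end{align*}

\begin{lemma}\label{lem:intro}
  These five sets are candidates. Moreover,
  \begin{enumerate}
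  \item if $t[a/x]\in F(a)$ for all $a\in S$, then $\lambda x.t\in\Pi(S,F)$;
  \item if $a\in S$ and $b\in F(a)$, then $\pr{a,b}\in\Sigma(S,F)$;
  \item if $t\in R$ for all $R\in\mathcal S$, then $\Lambda t\in\All(\mathcal S)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Members of the first four sets are subterms of strongly normalizing terms, because $S$
  and $\mathcal S$ are nonempty. Closure under reduction is inherited from the components,
  using that $F$ agrees on convertible terms. Let $t$ be neutral, with all its reducts in
  one of these four sets. Then $t\,a$, $\fst\,t$, $\snd\,t$, $\op{val}(t,r)$ and
  $\inst\,t$ are neutral and are not redexes. Their reducts lie in the required candidate,
  by an induction on the reductions of $a$ or $r$ where these occur. The case of $\sId$ is
  immediate. Claims (1) to (3) follow from Lemma~\ref{lem:exp}. In (1), taking $a=x$ shows
  that $t\in\SN$.
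\end{proof}

\begin{definition}
  A semantic type $V$ is a \emph{universe} if it satisfies the following conditions.
  \begin{enumerate}[label=(U\arabic*)]
  \item $\op{nat}\in V$ and $V\cdot\op{nat}=\SN$.
  \item $Q(a,x.b)\in V$ if and only if $a\in V$ and $b[r/x]\in V$ for all $r\in V\cdot a$.
    In this case $V\cdot Q(a,x.b)$ is $\Pi(V\cdot a,F)$ for $\op{pi}$ and
    $\Sigma(V\cdot a,F)$ for $\op{sigma}$, where $F(r):=V\cdot b[r/x]$.
  \item $\op{id}(a,r,r')\in V$ if and only if $a\in V$ and $r,r'\in V\cdot a$. In this case
    $V\cdot\op{id}(a,r,r')=\sId(r,r')$.
  \end{enumerate}
\end{definition}
These conditions say nothing about $\op{code}$, $\op{univ}$ or $\op{lift}$.

\subsection{Interpretation of Types}

A \emph{valuation} $\rho$ sends type variables to families, level variables to universes,
family variables to nonempty sets of unary families, and each index $\iota:\varphi$ to a
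member of $\rho(\varphi)$. We define a partial interpretation $\sem{A}_\rho$ by recursion on
the \emph{size} of $A$. This is its number of type formers, including those in telescopes.
Term substitution does not change the size, and $A$ may have free term variables.
\begin{align*}
  \sem{\Nat}_\rho&:=\SN & \sem{\Id(a,b)}_\rho&:=\sId(a,b)\\
  \sem{X(\vec t\,)}_\rho&:=\rho(X)(\vec t\,) &
  \sem{\varphi(\iota,t)}_\rho&:=\rho(\iota)(t)\\
  \sem{\U_\xi}_\rho&:=\rho(\xi) &
  \sem{\El_A(t)}_\rho&:=\sem{A}_\rho\cdot t\quad\text{if }t\in\sem{A}_\rho\\
  \sem{\Pi x{:}A.B}_\rho&:=\Pi(\sem{A}_\rho,\sem{x.B}_\rho) &
  \sem{\forall\kappa.A}_\rho&:=\All\{\sem{A}_{\rho,\mu}\mid\mu\in\sem{\kappa}_\rho\}
\end{align*}
The clauses for $\Sigma$ and $\Con$ are like the one for $\Pi$. Here $\sem{x.B}_\rho$ is
$r\mapsto\sem{B[r/x]}_\rho$, which must be a family over $\sem{A}_\rho$. The clause for
$\forall$ requires that $\sem{\kappa}_\rho$ be nonempty and that all $\sem{A}_{\rho,\mu}$ be
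defined.

A \emph{tuple} of a context $\vec x:\vec A$ is a sequence $\vec t$ with
$t_k\in\sem{A_k[\vec t/\vec x]}_\rho$ for all $k$. The context is \emph{defined} if each
$A_k$ is defined on all tuples of the preceding part. We let
$\sem{\iota:\varphi}_\rho$ consist of the valuations sending $\iota$ to a member of
$\rho(\varphi)$. We let $\sem{\Xi}$ be the set of all valuations $\mu$ of $\Xi$ such that:
\begin{itemize}
\item for $X:(\Delta)$, the context $\Delta$ is defined under $\mu$, and its tuples are the
  domain of $\mu(X)$;
\item for $\varphi:\op{fam}(A)$, the members of $\mu(\varphi)$ are families over
  $\sem{A}_\mu$.
\end{itemize}

Two clauses are still missing, namely those for $\square$ and for $\U_i$. We call a type
\emph{pure} if it contains neither. Pure types reduce to pure types.

\begin{lemma}[Reduction]\label{lem:red}
  Let $A$ and $A'$ be pure. If $\sem{A}_\rho$ is defined and $A\red A'$, then
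  $\sem{A'}_\rho$ is defined and equal to it. Hence convertible types have equal
  interpretations whenever both are defined.
\end{lemma}
\begin{proof}
  We do induction on the size of $A$. A step in a term argument of $X$, $\varphi$, $\Id$ or
  $\El$ changes nothing, since domains are closed under reduction and values respect
  conversion. For a step in a component type, we apply the IH to its substitution
  instances. A step at the root starts from $\El_{\U_\xi}(t)$ with $t\in\rho(\xi)$. Then
  (U1) to (U3) say that the contractum is defined and has the same value. The last claim
  follows by confluence.
\end{proof}
Consequently, $\sem{x.B}_\rho$ is a family as soon as it is defined on all of
$\sem{A}_\rho$, and the tuples of a context are closed under reduction.

A signature $(\vec x:\vec A)\Rightarrow B$ of $o$ is \emph{valid} under $\rho$ if
$\vec x:\vec A$ is defined and, for each of its tuples $\vec t$, the interpretation
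$\sem{B[\vec t/\vec x]}_\rho$ is defined and contains $o(\vec t\,)$. A scheme is valid if
it is valid under every $\mu\in\sem{\Xi_o}$.

\begin{lemma}\label{lem:transp}
  The schemes of the transparent operators are valid.
\end{lemma}
\begin{proof}
  For $\op{app}$, $\fst$, $\snd$, $\ze$, $\su$ and $\refl$ this holds by definition. For
  $\op{pair}$ it is Lemma~\ref{lem:intro}, and for $\op{nat}$ and $\op{id}$ it is (U1) and
  (U3). These cases also show that the types in the other two schemes are defined. For
  those we use Lemma~\ref{lem:exp}.

  For $\op{J}$, if $p\reds\refl\,c$ then $a\equiv c\equiv b$. So
  $\mu(M)(a,b,p)=\mu(M)(a,a,\refl\,a)$, which contains every reduct of $d$. For
  $\op{natrec}$ we do induction on the size of the normal form of $n$. If $n\reds\ze$, the
  contractum is a reduct of $z$, which lies in $\mu(N)(\ze)=\mu(N)(n)$. If
  $n\reds\su\,n'$, the IH applies to $n'$, and the contractum lies in
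  $\mu(N)(\su\,n')=\mu(N)(n)$.
\end{proof}

\subsection{Semantics of Code}

The telescope $\Xi_q$ of each constructor contains only pure types. Also, in each code type
$\bx{\gamma:A}{B}$ of its scheme, $A$ and $B$ are pure. So the following definition uses
only what we have already constructed.

\begin{definition}
  For each ordinal $\alpha$, semantic type $S$ and family $F$ over $S$, we define a set
  $\Code^\alpha(S,F)$ of terms. Write $\Code^{<\alpha}$ for the union of the earlier
  stages. A term $t$ is in $\Code^\alpha(S,F)$ if one of the following holds.
  \begin{enumerate}[label=(\roman*)]
  \item $t$ is neutral, and all its one-step reducts are in $\Code^{<\alpha}(S,F)$.
  \item $t=q(\vec u)$ for a constructor $q$, and there is a \emph{witness}
    $\mu\in\sem{\Xi_q}$. This means that, after $\vec u$ is substituted in the scheme of
    $q$, the following interpretations are defined and satisfy:
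    \begin{itemize}
    \item $\sem{A}_\mu=S$ and $\sem{\gamma.B}_\mu=F$, where $\bx{\gamma:A}{B}$ is the
      result type;
    \item $u_k\in\Code^{<\alpha}(\sem{A_k}_\mu,\sem{\gamma.B_k}_\mu)$ for each argument of a
      type $\bx{\gamma:A_k}{B_k}$;
    \item for $\qq{con}(k)$, we have $k\in\sCon(\mu(G),\mu(T))$;
    \item for $\qq{gen}(u)$, we have $\inst(u)\in\Code^{<\alpha}(\mu(G),E)$ for all
      $E\in\mu(\varphi)$.
    \end{itemize}
  \end{enumerate}
  Let $\Code(S,F)$ be the union of all stages, and put
  $\sem{\bx{\gamma:A}{B}}_\rho:=\Code(\sem{A}_\rho,\sem{\gamma.B}_\rho)$.
\end{definition}

The triples $(S,F,t)$ form a set and the stages increase, so they become stationary. Hence
$\Code$ is closed under (i) and (ii) with the superscripts removed. The witnesses range
over all semantic types and all universes. The types $\Code(S,F)$ will be among these, but
the definition does not single them out.

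\begin{lemma}\label{lem:cand}
  Each $\Code^\alpha(S,F)$ is a subset of $\SN$ that is closed under reduction, and
  $\Code(S,F)$ is a candidate.
\end{lemma}
\begin{proof}
  We do induction on $\alpha$. Clause (i) is immediate. In clause (ii) the arguments are
  strongly normalizing by IH, and every step from $q(\vec u)$ takes place in an argument.
  By Lemma~\ref{lem:red}, the step changes none of the interpretations. By IH, the argument
  stays in its set. For $\qq{gen}$, note that a step in $u$ is a step in $\inst(u)$. So the
  same witness works. The condition on neutral terms is closure under (i).
\end{proof}

This lemma is used below in the following way. If $c\in\Code^\alpha(S,F)$ and
$c\reds q(\vec u)$, then $q(\vec u)$ has a witness at stage $\alpha$. Its code arguments
therefore lie at earlier stages.

For a transparent $o$, a valuation $\mu\in\sem{\Xi_{\q{o}}}$ and $r\in\mu(G)$, let $\mu_r$ be
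obtained from $\mu$ by fixing the first argument of every lifted type variable to $r$. By
the definition of $(-)^+$, we have $\mu_r\in\sem{\Xi_o}$. For each type $A$ in the scheme of
$o$, either side of
\begin{equation}\label{eq:lift}
  \sem{A^+[r/\gamma]}_\mu=\sem{A[\run(u_1,r)/x_1,\dots,\run(u_n,r)/x_n]}_{\mu_r}
\end{equation}
is defined if the other is, and then they are equal.

\begin{lemma}[Running]\label{lem:run}
  If $c\in\Code(S,F)$ and $r\in S$, then $\run(c,r)\in F(r)$.
\end{lemma}
\begin{proof}
  We do induction on a stage $\alpha$ that contains $c$. By Lemma~\ref{lem:exp}, and since
  $F$ respects conversion, it suffices to consider the contractum of $\run(q(\vec u),r)$,
  where $q(\vec u)$ has a witness $\mu$ at stage $\alpha$.
  \begin{itemize}[label=Case,leftmargin=3em]
  \item $\qq{var}$. Here $S=\Sigma(\mu(G),\mu(X))$, so $\snd\,r\in\mu(X)(\fst\,r)=F(r)$.
  \item $\qq{wk}$. Here $\fst\,r\in\mu(G)$, so by IH
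    $\run(u,\fst\,r)\in\mu(T)(\fst\,r)=F(r)$.
  \item $\qq{lam}$. For $a\in\mu(X)(r)$ we have $\pr{r,a}\in\Sigma(\mu(G),\mu(X))$. By IH,
    $\run(u,\pr{r,a})\in\mu(Y)(\pr{r,a})$. We conclude by Lemma~\ref{lem:intro}.
  \item $\q{Q}$. Let $V=\mu(\xi)=F(r)$. By IH, $\run(u,r)\in V$. For each
    $a\in V\cdot\run(u,r)$, the pair $\pr{r,a}$ is an environment for $v$, so by IH
    $\run(v,\pr{r,a})\in V$. We conclude by (U2).
  \item $\qq{gen}$. By IH, $\run(\inst\,u,r)\in E(r)$ for all $E\in\mu(\varphi)$. Since
    $F(r)=\All\{E(r)\mid E\in\mu(\varphi)\}$, we conclude by Lemma~\ref{lem:intro}.
  \item $\qq{con}$. This is the definition of $\sCon$.
  \item $\q{o}$. By IH and~\eqref{eq:lift}, the terms $\run(u_k,r)$ form a tuple for the
    scheme of $o$ under $\mu_r$. We conclude by Lemma~\ref{lem:transp}
    and~\eqref{eq:lift}.\qedhere
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem:constr}
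  The schemes of the constructors are valid.
\end{lemma}
\begin{proof}
  Fix $\mu\in\sem{\Xi_q}$. We check from left to right that the types of the scheme are
  defined. For the listed constructors, this requires $\fst\,z$, $\pr{\gamma,x}$ and
  $\run(u,\gamma)$ to lie in the appropriate domains. That holds by the definition of
  $\Sigma$ and Lemmas~\ref{lem:intro} and~\ref{lem:run}. For $\q{o}$, the earlier arguments
  give a tuple $\run(u_j,r)$ under $\mu_r$, by Lemma~\ref{lem:run}. So the next type is
  defined by Lemma~\ref{lem:transp} and~\eqref{eq:lift}. Finally, a tuple of the scheme
  satisfies the conditions of clause (ii) with the witness $\mu$.
\end{proof}

\subsection{Semantics of Universes}

We can now construct the actual universes, and close them under $\Code$.

\begin{lemma}\label{lem:univ}
  There are universes $V_0,V_1,\dots$ with the following properties.
  \begin{enumerate}[label=(U\arabic*),start=4]
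  \item $\op{code}(g,f)\in V_i$ if and only if $g\in V_i$ and $f\,r\in V_i$ for all
    $r\in V_i\cdot g$. In this case
    $V_i\cdot\op{code}(g,f)=\Code(V_i\cdot g,\ r\mapsto V_i\cdot(f\,r))$.
  \item $\op{univ}\in V_{i+1}$ and $V_{i+1}\cdot\op{univ}=V_i$. Also
    $\op{lift}\,a\in V_{i+1}$ if and only if $a\in V_i$, and then
    $V_{i+1}\cdot\op{lift}\,a=V_i\cdot a$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We construct $V_i$ by recursion on $i$, starting with its decoding. Let $t\Downarrow S$ be
  the least relation closed under these rules, where $F$ is a family over $R$.
  \begin{itemize}
  \item If $t\equiv\op{nat}$, then $t\Downarrow\SN$. If $t\equiv\op{id}(a,r,r')$, then
    $t\Downarrow\sId(r,r')$.
  \item If $t\equiv Q(a,x.b)$, $a\Downarrow R$, and $b[r/x]\Downarrow F(r)$ for all $r\in R$,
    then $t\Downarrow\Pi(R,F)$ or $t\Downarrow\Sigma(R,F)$, according to $Q$.
  \item If $t\equiv\op{code}(g,f)$, $g\Downarrow R$, and $f\,r\Downarrow F(r)$ for all
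    $r\in R$, then $t\Downarrow\Code(R,F)$.
  \item For $i>0$: if $t\equiv\op{univ}$, then $t\Downarrow V_{i-1}$. If
    $t\equiv\op{lift}\,a$, then $t\Downarrow V_{i-1}\cdot a$.
  \item If $t$ is convertible to none of these forms, then $t\Downarrow\SN$.
  \end{itemize}
  The relation is invariant under conversion. It is functional, by induction and
  Lemma~\ref{lem:cr}. Let $D(t)$ be the $S$ with $t\Downarrow S$ if there is one, and $\SN$
  otherwise. Next, let $W$ be the least set that contains
  \begin{itemize}
  \item each neutral term whose one-step reducts are all in $W$;
  \item $\op{nat}$, and $\op{id}(a,r,r')$ whenever $a\in W$ and $r,r'\in D(a)$;
  \item $Q(a,x.b)$ whenever $a\in W$ and $b[r/x]\in W$ for all $r\in D(a)$;
  \item $\op{code}(g,f)$ whenever $g\in W$ and $f\,r\in W$ for all $r\in D(g)$;
  \item for $i>0$, $\op{univ}$, and $\op{lift}\,a$ whenever $a\in V_{i-1}$.
  \end{itemize}
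  We show by induction on $t\in W$ that $t$ is strongly normalizing, that its reducts are in
  $W$, and that $t\Downarrow D(t)$. For a neutral term with a reduct, we use the IH and
  invariance. A normal neutral term is convertible to no introduction form, so the last
  rule for $\Downarrow$ applies. For $Q(a,x.b)$, taking $r=x$ gives $b\in\SN$. A step in $a$
  or $b$ preserves the premises, by IH and the invariance of $D$. The IH also gives the
  premises of the rule for $\Downarrow$, with $R=D(a)$ and $F(r)=D(b[r/x])$. The case of
  $\op{code}$ is the same, and the others are immediate.

  So $W$ is a candidate. Let $V_i$ have the members $W$ and the decoding $V_i\cdot t:=D(t)$.
  An introduction form can enter $W$ only by its own clause, which gives the equivalences in
  (U1) to (U5). The induction above gives the equations.
\end{proof}

We put $\sem{\U_i}_\rho:=V_i$, which completes the interpretation.
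\emph{Lemma~\ref{lem:red} now holds for all types}, by the same proof. The former $\square$
is treated like $\Pi$, and root steps at $\U_i$ are covered by (U1) to (U5).

\subsection{Semantic Rules}

It remains to interpret instances and to validate the other opaque operators. For an
instance $e$, the valuation $\sem{e}_\rho$ is defined componentwise, provided that all the
interpretations involved are defined.
\begin{itemize}
\item The component $(\vec x).B$ for $X:(\Delta)$ denotes the family
  $\vec t\mapsto\sem{B[\vec t/\vec x]}_\rho$ on the tuples of $\Delta[e]$.
\item A level $\ell$ denotes $\sem{\U_\ell}_\rho$, and an index $\iota$ denotes
  $\rho(\iota)$.
\item The component $[\kappa'](\gamma).B$ for $\varphi:\op{fam}(A)$ denotes the set
  $\{\sem{\gamma.B}_{\rho,\mu}\mid\mu\in\sem{\kappa'}_\rho\}$ of families over
  $\sem{A[e]}_\rho$. This set must be nonempty.
\end{itemize}
The last clause forgets $\kappa'$ and keeps only a set of families. This is why one family
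variable can stand for every binder.

\begin{lemma}[Static substitution]\label{lem:ssubst}
  If $\sem{e}_\rho$ and $\sem{A}_{\rho,\sem{e}_\rho}$ are defined, then $\sem{A[e]}_\rho$ is
  defined and equals $\sem{A}_{\rho,\sem{e}_\rho}$.
\end{lemma}
\begin{proof}
  We generalize to types $A$ with free indices of the families that $e$ instantiates. For
  each such $\iota:\varphi$, with $\varphi\mapsto[\kappa'](\gamma).B$, fix some
  $\mu_\iota\in\sem{\kappa'}_\rho$. In $A$ we interpret $\iota$ by
  $\sem{\gamma.B}_{\rho,\mu_\iota}$. In $A[e]$ we interpret the copy $\kappa'_\iota$ by
  $\mu_\iota$.

  Now we do induction on the size of $A$. The cases $X(\vec t\,)$, $\varphi(\iota,t)$ and
  $\U_\xi$ hold by the definition of $\sem{e}_\rho$. Consider $\forall\iota{:}\varphi.A'$.
  As $\mu_\iota$ ranges over $\sem{\kappa'}_\rho$, the value of $\iota$ ranges over all of
  $\sem{e}_\rho(\varphi)$. By IH, $\All$ is therefore applied to the same set on both
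  sides. The other cases follow from the IH, applied to term substitution instances of the
  components.
\end{proof}

Call a telescope \emph{valid} if each of its contexts $\Delta$ and types $A$ is defined under
all valuations of the preceding declarations. A valid telescope has a \emph{default}
valuation. It sends type variables to the constant family $\SN$, family variables to the
singleton of that family, and level variables to $V_0$. The telescopes of all schemes are
valid, by inspection.

\begin{lemma}\label{lem:quote}
  If $m\in\Code(S,F)$ is ground, then $\quo{m}\in K(\Code(S,F))$. Here $R$ is any semantic
  type, and $K(S'):=\Code(R,\ r\mapsto S')$.
\end{lemma}
\begin{proof}
  We first note two consequences of Lemma~\ref{lem:constr}.
  \begin{enumerate}[label=(\alph*)]
  \item If $o$ is opaque and $\lambda\vec x.o(\vec x)\in S'$, then
    $\qq{con}(\name_o)\in K(S')$. Indeed, $\op{val}(\name_o,r)\in S'$ for all $r\in R$, by
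    Lemma~\ref{lem:exp}.
  \item Let $f\in K(\Pi(S',E))$, and let $t\in S'$ be closed with $\quo{t}\in K(S')$. Then
    $\qq{app}(f,\quo{t})\in K(E(t))$. Indeed, $\run(\quo{t},r)\equiv t$ by
    Theorem~\ref{thm:quote}(1).
  \end{enumerate}
  We do induction on $m=q(\vec u)$. Let $\mu$ be a witness, let
  $(\vec x:\vec C)\Rightarrow C$ be the scheme of $q$, and let
  $S_k:=\sem{C_k[\vec u/\vec x]}_\mu$. Then $u_k\in S_k$. We claim that
  $\quo{u_k}\in K(S_k)$.
  \begin{itemize}[label=Case,leftmargin=3em]
  \item $C_k$ is a code type. This is the IH.
  \item $u_k$ is a name. Names are nullary opaque operators, so (a) applies.
  \item $u_k=\Lambda m'$. For each $E\in\mu(\varphi)$, the reduct $m'$ of $\inst(u_k)$ is in
    $\Code(\mu(G),E)$. By IH, $\quo{m'}\in K(\Code(\mu(G),E))$. We apply
    Lemma~\ref{lem:intro}(3), and then the validity of $\qq{gen}$ for the set of constant
    families $r\mapsto\Code(\mu(G),E)$. This gives
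    $\qq{gen}(\Lambda\quo{m'})\in K(S_k)$.
  \end{itemize}
  By Lemmas~\ref{lem:constr} and~\ref{lem:intro},
  $\lambda\vec x.q(\vec x)\in\sem{\Pi\vec x{:}\vec C.C}_\mu$. Since $q$ is opaque, (a) and
  repeated uses of (b) give $\quo{m}\in K(\sem{C[\vec u/\vec x]}_\mu)=K(\Code(S,F))$.
\end{proof}

\begin{lemma}\label{lem:schemes}
  All schemes are valid.
\end{lemma}
\begin{proof}
  Lemmas~\ref{lem:transp} and~\ref{lem:constr} cover the transparent operators and the
  constructors. For $\op{univ}$, $\op{lift}$ and $\op{code}$ we use (U4) and (U5). For
  $\run$ we use Lemma~\ref{lem:run}, and for $\op{val}$ the definition of $\sCon$. The rest
  follow from Lemma~\ref{lem:exp}. For $\op{num}$, numerals are in $\SN$. For
  $\op{quote}$, we apply Lemma~\ref{lem:quote}. For $\op{eq}$, if $c$ and $c'$ both reduce
  to $m$, then $\refl\,m\in\sId(c,c')$.
\end{proof}

\begin{lemma}[Recursor]\label{lem:rec}
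  Suppose that $\mathbf P(S,F,t):=\sem{P[t/c]}_{\rho,G\mapsto S,T\mapsto F}$ is defined for
  all $S$, all $F$ over $S$ and all $t\in\Code(S,F)$. If the code type $C$ is defined under
  $\rho$, then the signature of $\rec$ for $P$ and $C$ is valid under $\rho$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:ssubst}, a type $P_{\bx{\gamma:A}{B}}(t)$ denotes
  $\mathbf P(\sem{A},\sem{\gamma.B},t)$ whenever $t\in\Code(\sem{A},\sem{\gamma.B})$. With
  Lemma~\ref{lem:constr}, this shows that all branch types are defined. We prove the
  following by induction on $\alpha$, for all $S$ and $F$ and all
  $b_q\in\sem{\op{Br}_q(P)}_\rho$:
  \[
    t\in\Code^\alpha(S,F)\quad\text{implies}\quad\rec(\vec b,t)\in\mathbf P(S,F,t).
  \]
  We use Lemma~\ref{lem:exp}. Let $\vec b\reds\vec b'$ and $t\reds q(\vec u)$, and let $\mu$
  be a witness for $q(\vec u)$ at stage $\alpha$. The $b'_q$ still lie in the branch types.
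  For each argument of a code type, the IH gives
  $\rec(\vec b',u_k)\in\sem{I_k}_{\rho,\mu}$. For $\qq{gen}(u)$, the IH gives
  $\rec(\vec b',\inst\,u)\in\mathbf P(\mu(G),E,\inst\,u)$ for all $E\in\mu(\varphi)$. So
  $\Lambda\,\rec(\vec b',\inst\,u)\in\sem{I_1}_{\rho,\mu}$ by Lemma~\ref{lem:intro}.

  The branch type quantifies over all of $\sem{\Xi_q}$, and so in particular over $\mu$.
  Hence the contractum $\inst(b'_q)\,\vec u\,\vec h$ lies in $\mathbf P(S,F,q(\vec u))$. This
  equals $\mathbf P(S,F,t)$ by Lemma~\ref{lem:red}.
\end{proof}

\subsection{Fundamental Theorem and Normalization}

We write $\rho\vDash\Theta$ if $\rho$ restricts to a member of $\sem{\kappa}_\rho$ for each
binder $\kappa$ of $\Theta$. For a term substitution $\sigma$, we write
$\sigma\vDash_\rho\Gamma$ if $\sem{A\sigma}_\rho$ is defined and contains $x\sigma$ for each
$x:A$ in $\Gamma$.

\begin{theorem}[Fundamental]\label{thm:fund}
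  Let $\rho\vDash\Theta$ and $\sigma\vDash_\rho\Gamma$.
  \begin{enumerate}
  \item If $\Theta\vdash\kappa\binder$, then $\sem{\kappa}_\rho$ is nonempty, and $\kappa$
    is valid if it is a telescope.
  \item If $\Theta;\Gamma\vdash A\type$, then $\sem{A\sigma}_\rho$ is defined.
  \item If $\Theta;\Gamma\vdash e:\kappa$, then $\sem{e\sigma}_\rho$ is defined and lies in
    $\sem{\kappa}_\rho$.
  \item If $\Theta;\Gamma\vdash o:(\Delta)\Rightarrow B$, then
    $(\Delta\sigma)\Rightarrow B\sigma$ is valid under $\rho$.
  \item If $\Theta;\Gamma\vdash t:A$, then $\sem{A\sigma}_\rho$ is defined and contains
    $t\sigma$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We do mutual induction on the derivations.
  \begin{itemize}[label=Case,leftmargin=3em]
  \item Binders. A telescope is valid by IH (2), so it has the default valuation. For
    $\iota:\varphi$, the set $\rho(\varphi)$ is nonempty.
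  \item Types. For $X(\vec t\,)$, $\varphi(\iota,t)$ and $\El_A(t)$, IH (5) puts the terms
    in the required domains. For $\Pi$, $\Sigma$, $\square$ and $\Con$, we apply the IH to
    each extension of $\sigma$, and obtain a family by Lemma~\ref{lem:red}. For $\forall$,
    we use IH (1) and apply the IH to each extension of $\rho$. The remaining formers are
    always defined.
  \item Instances. An index is immediate. For a telescope we proceed from left to right.
    For $X:(\Delta)$, the context $\Delta$ is defined under the part of
    $\sem{e\sigma}_\rho$ built so far, because the telescope is valid. By
    Lemma~\ref{lem:ssubst}, it has the same tuples as $\Delta[e\sigma]$ under $\rho$. Each
    tuple extends $\sigma$, so IH (2) gives a family with the correct domain. Family
    variables are the same, with nonemptiness from IH (1). A level denotes a universe, by
    Lemma~\ref{lem:univ} if it is a number.
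  \item Signatures. For an instance of a scheme, we use IH (3) and
    Lemmas~\ref{lem:schemes} and~\ref{lem:ssubst}. For $\inst$, we use IH (2) and (3), the
    definition of $\All$, and Lemma~\ref{lem:ssubst}. For $\rec$, IH (2) gives the
    hypotheses of Lemma~\ref{lem:rec}. For $\name_o$, IH (4) and Lemma~\ref{lem:intro} show
    that $\lambda\vec x.o(\vec x)\in\sem{(\Pi\vec x{:}\vec A.B)(\sigma,r/\gamma)}_\rho$ for
    every $r\in\sem{C\sigma}_\rho$. We conclude by Lemma~\ref{lem:exp}.
  \item Terms. Variables are immediate. For $\lambda$ and $\Lambda$ we use
    Lemma~\ref{lem:intro}, for $Q$ we use (U2), and for operators we use IH (4). In
    \textsc{Conv}, both types are defined by IH, so they are equal by Lemma~\ref{lem:red}.
    In \textsc{Pick}, we extend $\rho$ by any member of $\sem{\kappa}_\rho$, which does not
    affect $\Gamma$ or $A$.\qedhere
  \end{itemize}
\end{proof}

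\begin{proof}[Proof of Theorem~\ref{thm:sn}]
  Let $\rho_0\vDash\Theta$ use the default valuation on each telescope. Variables lie in
  every candidate. So by Theorem~\ref{thm:fund}(2) and induction along $\Gamma$, the identity
  substitution satisfies $\Gamma$. By Theorem~\ref{thm:fund}(5),
  $t\in\sem{A}_{\rho_0}\subseteq\SN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
  By confluence, it suffices that normal forms exist, since they can then be found by search
  and compared. For terms this is Theorem~\ref{thm:sn}. For types we do induction on the
  formation derivation. The only case that is not immediate is $\El_A(t)$. Let $A'$ be the
  normal form of $A$. If $A'$ is not of the form $\U_\ell$, it remains only to normalize
  $t$.

  Otherwise $t\in\sem{A}_{\rho_0}=V_i$, where $i=\ell$ if $\ell$ is a number and $i=0$ if it
  is a variable. We show that $\El_{\U_\ell}(t)$ has a normal form by induction on $i$, and
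  then on $t\in W$ as in Lemma~\ref{lem:univ}. If $t$ is neutral, then either it has a
  reduct, to which the IH applies, or the type is normal. If $t$ is an introduction form to
  which no decoding rule applies, we normalize $t$. For $Q(a,x.b)$ we decode and apply the
  IH to $a$ and $b$. For $\op{code}(g,f)$ we apply it to $g$ and $f\,\gamma$, and for
  $\op{lift}\,a$ we apply it at $i-1$. The forms $\op{nat}$, $\op{univ}$ and $\op{id}$
  decode to types whose terms are strongly normalizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
  By Theorems~\ref{thm:sn}, \ref{thm:sr} and~\ref{thm:cover}, such a term would reduce to
  some $\refl\,c$ of the same type. Inversion and injectivity give
  $\ze\equiv c\equiv\su\,\ze$, which contradicts Lemma~\ref{lem:cr}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Adding Code Types to Abstract Universes}\label{sec:limit}

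Every $\U_i$ is closed under $\square$, and a level variable may be instantiated by any
$i$. It is therefore tempting to let $\U_\xi$ be closed under $\square$ as well. In this
section, we show that this is inconsistent. The argument is a diagonalization, in the
spirit of the failure of normalization caused by Girard's type-testing
operator~\cite{hm}.

\begin{theorem}\label{thm:limit}
  Extend \Th{} by the scheme
  $\op{code}:(g:\U_\xi,\ f:\El\,g\to\U_\xi)\Rightarrow\U_\xi$, and allow the decoding rule
  for $\op{code}$ at all levels. Then there is a closed term $n:\Nat$ with
  $n\reds\su\,n$, and there is a closed term of type $\Id(\ze,\su\,\ze)$.
\end{theorem}
\begin{proof}
  The proof of Theorem~\ref{thm:quote} does not depend on which signatures $\op{code}$ has,
  so that theorem remains true. Let $D:=\square\Nat$ and
  \[
    a:=\op{pi}\bigl(\op{code}(\op{id}(\op{nat},\ze,\ze),\ \lambda y.\op{nat}),\
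    y.\op{nat}\bigr).
  \]
  At every level $\ell$ we now have $a:\U_\ell$ and $\El_{\U_\ell}(a)\equiv D\to\Nat$. In
  particular, $\quo{a}:\bx{\gamma:G}{\U_\xi}$. We use the motive $G\to D\to\Nat$. All
  branches return $\lambda\gamma\,x.\ze$, except for two:
  \begin{align*}
    b_{\qq{app}}&:=\Lambda\,\lambda u_1u_2\,h_1h_2.\ h_2\\
    b_{\qq{id}}&:=\Lambda\,\lambda u_1u_2u_3\,h_1h_2h_3\,\gamma.\
      \op{eq}\bigl(u_1,\,\quo{a},\ \lambda p.\,
      \op{J}(u_1,\quo{a},p,\lambda w.w)\;\run(u_2,\gamma),\ \lambda x.\ze\bigr)
  \end{align*}
  In the second branch $\run(u_2,\gamma):\El\,\run(u_1,\gamma)$, and $\op{J}$ has the motive
  $\El\,\run(x,\gamma)\to\El\,\run(y,\gamma)$. So the application has the type
  $\El\,\run(\quo{a},\gamma)\equiv D\to\Nat$, as required. Now define
  \[
    f:=\lambda x.\,\su\bigl(\rec(\vec b,x)\;\op{tt}\;x\bigr):D\to\Nat, \qquad
    d:=\quo{(\lambda y.\ze)\;\op{id}(a,f,f)}:D,
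  \]
  where $\op{id}(a,f,f)$ is typed in $\U_0$. We have
  $d=\qq{app}(\qq{lam}(\qq{zero}),\qq{id}(\quo{a},\quo{f},\quo{f}))$. Hence
  \[
    \rec(\vec b,d)\;\op{tt}\ \reds\
    \rec(\vec b,\qq{id}(\quo{a},\quo{f},\quo{f}))\;\op{tt}\ \reds\
    \run(\quo{f},\op{tt})\ \reds\ f.
  \]
  So $n:=f\,d$ satisfies $n\reds\su\,n$, and therefore $\refl\,n:\Id(n,\su\,n)$. Induction
  on $x$, with congruence under the predecessor function in the step case, proves
  $\Pi x{:}\Nat.\ \Id(x,\su\,x)\to\Id(\ze,\su\,\ze)$. We apply this to $n$ and $\refl\,n$.
\end{proof}

The extension is used only to type $a$ and decode it at the variable level $\xi$, inside
one branch. In \Th{} itself, a meta-program can still find a subterm of type
$\square\Nat\to\Nat$ in a piece of code. It can read that subterm, run it at the type that
the branch provides, and build new code from it. It cannot learn from the analysis that
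the domain of this subterm is the actual type $\square\Nat$.

\end{document}
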